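\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\W}{\mathscr{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\wh}{{\widehat{\mathfrak h}}}
\newcommand{\hsl}{\widehat{\mf{sl}}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Com}{Com}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Parafermions and W-algebras]
{Parafermion vertex operator algebras, W-algebras and the Calogero--Moser equation}
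\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arakawa, Lam and Yamada that the
parafermion vertex operator algebra of $\mf{sl}_2$ at level $k$ is the
$(k+1,k+2)$ minimal series $W$-algebra of $\mf{sl}_k$, for every $k\ge 2$.
The proof compares vacuum correlation functions by means of a second order
differential equation, and uses no representation theory of either algebra.
\end{abstract}

\maketitle

\section{Introduction}
Let $k\ge 2$ be an integer. The vectors of the simple affine vertex operator
algebra $L_{\hsl_2}(k,0)$ that commute with its Heisenberg subalgebra form the
parafermion vertex operator algebra $K(\mf{sl}_2,k)$ \cite{DLWY,DLY}.
Let $\W^\ell(\mf{sl}_k)$ be the principal $W$-algebra of $\mf{sl}_k$ at level
$\ell$, and let $\W_{k+1,k+2}(\mf{sl}_k)$ be its simple quotient at
$\ell+k=(k+2)/(k+1)$. The isomorphism
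\begin{equation}\label{eq:main}
K(\mf{sl}_2,k)\cong \W_{k+1,k+2}(\mf{sl}_k)
\end{equation}
was predicted by physicists (see \cite{BEHHH}) and proved by Arakawa, Lam and
Yamada \cite[Theorem 6.1]{ALY}. (For $k=1$ both sides reduce to $\C$.)
Our aim is to derive \eqref{eq:main} by a direct computation.

We know of three earlier routes to \eqref{eq:main}.
The proof in \cite{ALY} rebuilds $L_{\hsl_2}(k,0)$ as a simple current
extension. It needs the rationality and $C_2$-cofiniteness of the minimal series
$W$-algebras, their simple modules and fusion rules, and the existence theorem
for such extensions.
Arakawa, Creutzig and Linshaw \cite{ACL} obtain \eqref{eq:main} from level-rank
duality and the coset construction of principal $W$-algebras, which they prove
with Wakimoto modules and semi-infinite cohomology. Creutzig and Nakatsuka
\cite{CN} gave a shorter proof of the coset construction, based on equivariant
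$W$-algebras and the translation theorem of \cite{ACF}.
Finally, Linshaw \cite[Section 10]{Lin} finds \eqref{eq:main} at an intersection
of two truncation curves of the universal two-parameter $\W_\infty$-algebra,
whose construction requires solving the Jacobi identities for infinitely many
generators. These methods prove much more than \eqref{eq:main}. The proof below
uses none of them. Beyond the formal properties of vertex algebras, it quotes
only the standard free field description of $\W^\ell(\mf{sl}_k)$
(Theorem \ref{thm:Miura}).

The idea is to collect generators of each algebra into one power series and to
compare the vacuum correlation functions of the two series. For
$K(\mf{sl}_2,k)$ the series is the product $e(z)f(w)$ of two currents with its
Heisenberg factor removed. For $\W^\ell(\mf{sl}_k)$ it is a Dirichlet integral
of exponentials of free fields. In both cases the correlation functions,
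multiplied by an explicit factor, satisfy $H_z\Phi=H_w\Phi$, where $H$ is the
rational Calogero--Moser operator. This follows from a Ward identity in the
first case and from integration by parts in the second. The equation determines
the correlation functions, and these determine the simple vertex operator
algebra.

The link between $W$-algebras and Calogero--Moser operators comes from the
physics literature. Chains of screening integrals were related to such operators
in \cite{AMOS}. Second order equations for degenerate fields of $W$-algebras were
derived from the Ward identity of the weight $3$ field in \cite{ES,EPSS}.
Calogero--Moser operators appear in the correlation functions of Miura operators
in \cite{Pro,GR,GRZ}. Closest to our argument are the work of Gaiotto and
Rap\v{c}\'ak \cite{GR}, who treat Miura operators and pairs of degenerate fields
as composable intertwiners of Calogero--Moser systems, and that of Gaiotto and
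Zeng \cite{GZ}, who observe that the resulting differential constraints appear
to determine the correlation functions. What we add is a derivation of the
equation directly from the $\hsl_2$ currents, and the combination of this with an
elementary uniqueness theorem into a proof of \eqref{eq:main}.

Section 2 fixes notation and recalls some elementary identities. Section 3
contains the uniqueness theorem. Its hypothesis is verified for
$K(\mf{sl}_2,k)$ in Section 4 and for $\W^\ell(\mf{sl}_k)$ in Section 5.
In Section 6 we compare the parameters and obtain \eqref{eq:main}.

\section{Preliminaries}
Our general references are \cite{FBZ,FHL,LL}. Every vertex operator algebra $V$
in this paper is of CFT-type, that is, $V=\bigoplus_{m\ge0}V_{(m)}$ with
$V_{(0)}=\C\1$. We write $Y(v,z)=\sum_{j\in\Z} v_jz^{-j-1}$ and $T=L(-1)$.

\subsection{Correlation functions}\label{subsec:corr}
For an operator $X$ on $V$, let $\la X\ra$ be the coefficient of $\1$ in $X\1$.
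The correlation function $\la Y(v^1,w_1)\cdots Y(v^n,w_n)\ra$ is the expansion in
$|w_1|>\dots>|w_n|$ of an element of
\begin{equation*}
R_n=\C[w_a,(w_a-w_b)^{-1}\mid 1\le a,b\le n,\ a\ne b],
\end{equation*}
with which we identify it. This element does not depend on the order of the
factors. Its Laurent expansion in $w_a-w_b$ is obtained by replacing
$Y(v^a,w_a)Y(v^b,w_b)$ with $Y(Y(v^a,w_a-w_b)v^b,w_b)$ \cite[Section 3]{FHL}.

If $v^1$ has positive weight, then $v^1_j$ raises weights for all $j<0$.
Hence in this case only negative powers of $w_1$ occur in the series
$\la Y(v^1,w_1)\cdots Y(v^n,w_n)\ra$.

We shall use variables $z=(z_1,\dots,z_n)$ and $w=(w_1,\dots,w_n)$, and we put
$x_a=z_a-w_a$ and $\x=x_1\cdots x_n$. We abbreviate $R_n[[x_1,\dots,x_n]]$ to
$R_n[[x]]$.

\subsection{Heisenberg vertex operator algebras}
Let $\h$ be a finite dimensional space with a nondegenerate symmetric form
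$(\,\cdot\,|\,\cdot\,)$, and let $t\neq 0$. Denote by $M_\wh(t,0)$ the Heisenberg
vertex operator algebra with
$[\beta(m),\gamma(m')]=tm(\beta|\gamma)\delta_{m+m',0}$. As a graded space it is
the polynomial algebra in the $\beta(-m)$, $m>0$, and so it does not depend on
$t$. Set
\begin{equation*}
E_\beta(\xi,\eta)=\exp\Big(\sum_{m>0}\frac{\xi^m-\eta^m}{m}\beta(-m)\Big).
\end{equation*}
The vertex operator at $w$ of this element is
$:\!\exp\int_{w+\eta}^{w+\xi}\beta(y)\,dy\!:$, where
$\beta(y)=\sum_m\beta(m)y^{-m-1}$. By Wick's theorem, the correlation function of
the elements $v^a=\prod_iE_{\beta_i}(\xi_a^i,\eta_a^i)$, $1\le a\le n$, is
\begin{equation}\label{eq:Wick}
\exp\Big(t\sum_{a<b}\sum_{i,j}(\beta_i|\beta_j)
\int_{w_a+\eta_a^i}^{w_a+\xi_a^i}\int_{w_b+\eta_b^j}^{w_b+\xi_b^j}
\frac{dy'\,dy}{(y-y')^2}\Big)
\end{equation}
as a power series in the $\xi$'s and $\eta$'s. We shall express such functions
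through
\begin{equation*}
\Theta(z,w)=\exp\Big(\sum_{a<b}\int_{w_a}^{z_a}\!\int_{w_b}^{z_b}
\frac{dy'\,dy}{(y-y')^2}\Big)
=\prod_{a<b}\frac{(z_a-z_b)(w_a-w_b)}{(z_a-w_b)(w_a-z_b)}.
\end{equation*}
As an element of $R_n[[x]]$ it has constant term $1$, so its complex powers are
defined.

\subsection{Calogero--Moser operator}\label{subsec:CM}
For $g\in\C$, let
\begin{equation*}
H_z=\sum_{a}\partial_{z_a}^2-g(g-1)\sum_{a\ne b}\frac1{(z_a-z_b)^2},
\qquad \CH=H_z-H_w.
\end{equation*}
Write $(y_1,\dots,y_{2n})=(z_1,\dots,z_n,w_1,\dots,w_n)$ and
$\partial_i=\partial/\partial y_i$. Let $\sigma_i=1$ for $i\le n$ and
$\sigma_i=-1$ for $i>n$, and put
\begin{equation*}
\Omega=\x^{-1}\Theta=\pm\prod_{i<j}(y_i-y_j)^{\sigma_i\sigma_j},
\qquad A_i=\sum_{j\ne i}\frac{\sigma_j}{y_i-y_j}.
\end{equation*}
The next lemma is the classical kernel function identity (see \cite{HL}).

\begin{lem}\label{lem:kernel}
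As differential operators,
\begin{equation*}
\Omega^{-g}\circ\CH\circ\Omega^g=\sum_i(\sigma_i\partial_i^2+2gA_i\partial_i).
\end{equation*}
Moreover, $\CH(\Omega^{1-g})=0$.
\end{lem}

\begin{proof}
Let $B=\sum_{i\ne j}\sigma_i(y_i-y_j)^{-2}$. The terms with
$\sigma_i\ne\sigma_j$ cancel in pairs, so
$\CH=\sum_i\sigma_i\partial_i^2-g(g-1)B$. Conjugation by $\Omega^g$ replaces
$\partial_i$ with $\partial_i+g\sigma_iA_i$. This gives the stated operator plus
the function
\begin{equation*}
g\sum_i\partial_i(A_i)+g^2\sum_i\sigma_iA_i^2-g(g-1)B.
\end{equation*}
Clearly $\sum_i\partial_i(A_i)=-B$. Also $\sum_i\sigma_iA_i^2=B$, because for
distinct $i,j,l$ the sum of $\sigma_i\sigma_j\sigma_l(y_i-y_j)^{-1}(y_i-y_l)^{-1}$
over the cyclic permutations of $i,j,l$ is zero. Thus the function vanishes.
In particular $\CH(\Omega^g)=0$. The last assertion follows since $\CH$ is
unchanged by $g\mapsto1-g$.
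\end{proof}

\subsection{Parafermion vertex operator algebra}\label{subsec:para}
Let $L=L_{\hsl_2}(k,0)$. It is generated by the fields
$a(z)=\sum_m a(m)z^{-m-1}$, $a\in\{e,f,h\}$, with
\begin{equation*}
[a(m),b(m')]=[a,b](m+m')+km(a|b)\delta_{m+m',0}.
\end{equation*}
Here $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$, and the invariant form is normalized by
$(e|f)=1$, $(h|h)=2$. We identify $a$ with $a(-1)\1$. Let $M$ be the Heisenberg
subalgebra generated by $h$. Then
\begin{equation*}
K=K(\mf{sl}_2,k)=\{v\in L\mid h(m)v=0\text{ for }m\ge0\},
\end{equation*}
and the kernel $L^0$ of $h(0)$ is the vertex algebra $M\otimes K$.

We recall why $K$ is simple. Let $v\ne0$ belong to an ideal $J$ of $K$. Since $L$
is simple, it is spanned by the $u_jv$ with $u\in L$, $j\in\Z$
\cite[Proposition 4.5.6]{LL}. Hence $L^0$ is spanned by those with $u\in L^0$.
Thus $M\otimes K\subset M\otimes J$ and $J=K$.

\section{A characterization by correlation functions}
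Fix $g,\lambda,s\in\C$. We consider pairs $(V,p)$ of the following kind.

\begin{hyp}\label{hyp}
$V$ is a vertex operator algebra and $p(x)=\sum_{m\ge0}p^{(m)}x^m$ is a series
with $p^{(m)}\in V_{(m)}$ and $p^{(0)}=\1$, such that the following hold.

$(1)$ The $p^{(m)}$ generate $V$ as a vertex algebra.

$(2)$ For every $n\ge1$, the series
\begin{equation*}
G_n=\la Y(p(x_1),w_1)\cdots Y(p(x_n),w_n)\ra\in R_n[[x]]
\end{equation*}
satisfies $\CH(\x^s\Theta^\lambda G_n)=0$.
\end{hyp}

\begin{thm}\label{thm:unique}
Let $(V,p)$ and $(V',q)$ satisfy Hypothesis \ref{hyp} with the same
$g,\lambda,s$. Assume that $s\notin\Z$ and that $V'$ is simple. Then there is a
surjective, weight preserving homomorphism of vertex algebras $V\to V'$ which
sends $p(x)$ to $q(x)$.
\end{thm}

\begin{proof}
Let $G_n$ and $G_n'$ be the correlation functions of $p$ and $q$, with
$G_0=G_0'=1$. We show that $G_n=G_n'$ by induction on $n$. Since $p(0)$ and $q(0)$
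are the vacuum vectors, the two series agree at $x_1=0$ by the induction
hypothesis. So if they differ, then
\begin{equation*}
G_n-G_n'=x_1^m\Delta+O(x_1^{m+1}),\qquad m\ge1,\quad
0\ne\Delta\in R_n[[x_2,\dots,x_n]].
\end{equation*}
In the coordinates $(x,w)$, the operator $\CH$ is
$\sum_a(2\partial_{x_a}\partial_{w_a}-\partial_{w_a}^2)$ plus multiplication by an
element of $R_n[[x]]$. Only the term $2\partial_{x_1}\partial_{w_1}$ lowers the
exponent of $x_1$. Moreover, $\Theta|_{x_1=0}$ does not involve $w_1$. Hence the
coefficient of $x_1^{s+m-1}$ in $\CH(\x^s\Theta^\lambda(G_n-G_n'))=0$ gives
\begin{equation*}
(s+m)\,\partial_{w_1}\Delta=0.
\end{equation*}
Thus $\Delta$ is independent of $w_1$. But $p^{(m)}$ and $q^{(m)}$ have positive
weight, so the expansion of $\Delta$ contains only negative powers of $w_1$
(Section \ref{subsec:corr}). Hence $\Delta=0$, a contradiction.

For a noncommutative polynomial $X$ in the operators $p^{(m)}_j$, let $X'$ be the
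same polynomial in the $q^{(m)}_j$. We have shown that $\la X\ra=\la X'\ra$ for
all $X$. If $X\1=0$, then $\la Z'X'\ra=\la ZX\ra=0$ for every such polynomial $Z$.
So the submodule of $V'$ generated by $X'\1$ does not contain $\1$, and $X'\1=0$
by simplicity. Therefore $X\1\mapsto X'\1$ is a well defined linear surjection
$V\to V'$. It preserves the weights and the vacuum, and it intertwines the vertex
operators of the generators. Hence it is a homomorphism.
\end{proof}

\section{Correlation functions of $K(\mf{sl}_2,k)$}
Define $q(x)=\sum_{m\ge0}q^{(m)}x^m\in L^0[[x]]$ by
\begin{equation}\label{eq:q}
\frac{x^2}{k}\,e(x)f=E_{h/k}(x,0)\,q(x).
\end{equation}
Then $q^{(m)}$ has weight $m$ and $q^{(0)}=\1$. For $m>0$, the operator $h(m)$
multiplies the left hand side by $2x^m$, and
$[h(m),E_{h/k}(x,0)]=2x^mE_{h/k}(x,0)$. Hence $h(m)q(x)=0$, that is,
$q(x)\in K[[x]]$.

The following lemma is essentially \cite[Theorem 2.1]{DLWY}. We include a proof.

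\begin{lem}\label{lem:K-gen}
The $q^{(m)}$ generate $K$.
\end{lem}

\begin{proof}
Let $N$ be the vertex subalgebra they generate. It suffices to show that
$M\otimes N=L^0$. By \eqref{eq:q}, $M\otimes N$ contains $e(-i)f(-1)\1$ for all
$i\ge1$. Applying $T$ and using induction on $j$, we see that it contains
$u^{ij}=e(-i)f(-j)\1$ for all $i,j\ge1$.

The space $L^0$ is spanned by the monomials $a^1(-m_1)\cdots a^d(-m_d)\1$, with
$a^r\in\{e,f,h\}$ and $m_r\ge1$, in which $e$ and $f$ occur equally often. We use
induction on the length $d$. Modulo shorter monomials, a monomial of length
$d\ge1$ equals $h(-i)v$ or $e(-i)f(-j)v$, where $v$ is a shorter monomial and so
lies in $M\otimes N$. Clearly $h(-i)v\in M\otimes N$. The vector $e(-i)f(-j)v$
differs from $u^{ij}_{-1}v\in M\otimes N$ by a combination of terms
$a(m)b(m')v$ with $m'\ge0$. Such an operator $b(m')$ does not increase the length,
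so these terms are combinations of monomials of length at most $d-1$.
\end{proof}

\begin{lem}\label{lem:K-eq}
The series $q(x)$ satisfies Hypothesis \ref{hyp} $(2)$ with
\begin{equation*}
g=-\frac1{k+1},\qquad \lambda=g+\frac2k,\qquad s=-g-2.
\end{equation*}
\end{lem}

\begin{proof}
We use the notation of Section \ref{subsec:CM}. Let $a^i=e$ for $i\le n$ and
$a^i=f$ for $i>n$, and let $F=\la a^1(y_1)\cdots a^{2n}(y_{2n})\ra$. By
\eqref{eq:q} and \eqref{eq:Wick}, the expansion of $F$ in $x_1,\dots,x_n$ is
\begin{equation*}
\la Y(e(x_1)f,w_1)\cdots Y(e(x_n)f,w_n)\ra=k^n\x^{-2}\Theta^{2/k}G_n.
\end{equation*}
Thus $\Omega^gF=k^n\x^s\Theta^\lambda G_n$. By Lemma \ref{lem:kernel}, we have to
show that
\begin{equation}\label{eq:Ward}
\sum_i\big((k+1)\sigma_i\partial_i^2-2A_i\partial_i\big)F=0.
\end{equation}

Consider the operator
\begin{equation*}
D=(e(-2)f)_0=\sum_{j\ge0}(j+1)\big(e(-j-2)f(j)-f(-j-2)e(j)\big).
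\end{equation*}
Only the terms with $j=0,1$ act nontrivially on $e$ and $f$, and we find
\begin{equation}\label{eq:D}
\begin{aligned}
De&=-e(-2)h+2k\,e(-3)\1=(k+1)T^2e-h(-1)Te,\\
Df&=-f(-2)h-2k\,f(-3)\1=-(k+1)T^2f-h(-1)Tf.
\end{aligned}
\end{equation}
We have $[D,Y(v,y)]=Y(Dv,y)$ and $D\1=0$, and $D$ raises weights by $2$.
Therefore
\begin{equation}\label{eq:sum}
\sum_i\la a^1(y_1)\cdots Y(Da^i,y_i)\cdots a^{2n}(y_{2n})\ra=0.
\end{equation}

Replacing $a^i$ with $T^2a^i$ turns $F$ into $\partial_i^2F$. To replace $a^i$
with $h(-1)Ta^i$, we start from the identity
\begin{equation*}
\la h(u)a^1(y_1)\cdots a^{2n}(y_{2n})\ra=\sum_j\frac{2\sigma_j}{u-y_j}\,F,
\end{equation*}
which follows from $[h(m),a^j(y)]=2\sigma_jy^ma^j(y)$. We apply $\partial_i$ and
take the constant term of the Laurent expansion in $u-y_i$. The result is
$2A_i\partial_iF$. Hence \eqref{eq:D} turns \eqref{eq:sum} into \eqref{eq:Ward}.
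\end{proof}

\section{$W$-algebras}

\subsection{Free field realization of $\W^\ell(\mf{sl}_k)$}
Let $\h$ be the Cartan subalgebra of $\mf{sl}_k$. It is spanned by
$\ve_1,\dots,\ve_k$, where $\sum_i\ve_i=0$ and $(\ve_i|\ve_j)=\delta_{ij}-1/k$.
Put $\al_i=\ve_i-\ve_{i+1}$ and $t=\ell+k$, and assume $t\ne0$. Define
$U^j\in M_\wh(t,0)$ of weight $j$ by the Miura transformation
\begin{equation}\label{eq:Miura}
\big(\nabla+\ve_1(-1)\big)\cdots\big(\nabla+\ve_k(-1)\big)
=\nabla^k+\sum_{j=2}^kU^j\nabla^{k-j},
\end{equation}
where $\nabla=(t-1)T$ and polynomials act by multiplication. The screening
operators are given by
\begin{equation*}
Q_iv=\Res_y E_{-\al_i/t}(y,0)\,S_i(y)v,\qquad 1\le i\le k-1,
\end{equation*}
where $S_i(y)$ is the substitution
$\beta(-m)\mapsto\beta(-m)+(\al_i|\beta)y^{-m}$. Thus $Q_i$ is the residue of the
vertex operator of $e^{-\al_i/t}$, with its target Fock space identified with the
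polynomial algebra.

We quote the following standard description of the algebra $\W^\ell(\mf{sl}_k)$
defined by quantized Drinfeld--Sokolov reduction.

\begin{thm}\label{thm:Miura}
The Miura map identifies $\W^\ell(\mf{sl}_k)$ with a graded vertex subalgebra of
$M_\wh(t,0)$ with the following properties.

$(1)$ It is freely generated by $U^2,\dots,U^k$. That is, the ordered monomials in
the operators $U^j_{-m}$, $m\ge1$, applied to $\1$ form a basis.

$(2)$ For $t$ outside a countable set, it equals $\bigcap_i\ker Q_i$.
\end{thm}

The generators are those of Fateev and Lukyanov \cite{FL}. For the injectivity of
the Miura map see \cite[Theorem 5.17]{Ara17}, and for (1) see
\cite[Theorem 2.1, Corollary 2.2]{AM}, with the trace set to zero. Part (2) is due
to Feigin and Frenkel; see \cite[Section 15.4]{FBZ}.

By \eqref{eq:Miura}, rescaling the Heisenberg generators by $-1/t$ identifies the
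algebras for $t$ and $1/t$. So $\W_{k+1,k+2}(\mf{sl}_k)$ may equally be defined
with $t=(k+1)/(k+2)$.

\subsection{A generating series}
In the rest of this section $g=1-t$ is a complex parameter with
\begin{equation}\label{eq:range}
g\ne1,\qquad kg\notin\Z_{\le0}.
\end{equation}
For real $g>0$, consider the measure
\begin{equation*}
d\mu=\frac{\Gamma(kg)}{\Gamma(g)^k}\prod_{i=1}^k(\tau_i-\tau_{i-1})^{g-1}\,
d\tau_1\cdots d\tau_{k-1}
\end{equation*}
on the simplex $0=\tau_0<\tau_1<\dots<\tau_k=1$, and set
\begin{equation}\label{eq:p}
p(x)=\sum_{m\ge0}p^{(m)}x^m
=\int\prod_{i=1}^kE_{\ve_i}(\tau_ix,\tau_{i-1}x)\,d\mu.
\end{equation}
With $(g)_m=g(g+1)\cdots(g+m-1)$, Dirichlet's formula reads
\begin{equation}\label{eq:Dirichlet}
\int\prod_{i=1}^k(\tau_i-\tau_{i-1})^{m_i}\,d\mu
=\frac{(g)_{m_1}\cdots(g)_{m_k}}{(kg)_{m_1+\dots+m_k}}.
\end{equation}
Hence $p^{(0)}=\1$, and $p^{(m)}$ is a rational function of $g$ with values in the
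weight $m$ subspace of the polynomial algebra. It has no poles in the range
\eqref{eq:range}, so $p(x)$ is defined throughout that range.

\begin{lem}\label{lem:in-W}
Each $p^{(m)}$ belongs to $\W^\ell(\mf{sl}_k)$.
\end{lem}

\begin{proof}
First let $g>1$ be real. We show that $Q_i$ annihilates $p(1)=\sum_mp^{(m)}$; the
computation takes place in each weight separately. Let
$E=\prod_jE_{\ve_j}(\tau_j,\tau_{j-1})$ and
\begin{equation*}
r(y)=(y-\tau_{i-1})(\tau_{i+1}-y)\,E_{-\al_i/t}(y,0).
\end{equation*}
The substitution $S_i(y)$ multiplies $E_\beta(\xi,\eta)$ by
$\big((y-\eta)/(y-\xi)\big)^{(\al_i|\beta)}$, expanded at $y=\infty$. So it
multiplies $E$ by $(y-\tau_{i-1})(y-\tau_{i+1})/(y-\tau_i)^2$, and
\begin{equation*}
Q_iE=-\Res_y\frac{r(y)}{(y-\tau_i)^2}\,E=-r'(\tau_i)E.
\end{equation*}
On the other hand, the factors of $E\,d\mu$ that depend on $\tau_i$ are
\begin{equation*}
(\tau_i-\tau_{i-1})^{g-1}(\tau_{i+1}-\tau_i)^{g-1}E_{\al_i}(\tau_i,0)\,d\tau_i
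=r(\tau_i)^{g-1}d\tau_i.
\end{equation*}
The integral of $r'r^{g-1}=(r^g)'/g$ over $[\tau_{i-1},\tau_{i+1}]$ is zero, since
$r^g$ vanishes at both ends. Thus $Q_ip^{(m)}=0$ for all $i$. By Theorem
\ref{thm:Miura} (2), the lemma holds for infinitely many values of $g$.

Let $v^1,\dots,v^d$ be the ordered monomials of weight $m$ in Theorem
\ref{thm:Miura} (1). They depend polynomially on $g$. The exterior product
$p^{(m)}\wedge v^1\wedge\dots\wedge v^d$ is rational in $g$ and has infinitely many
zeros, so it vanishes identically. The $v^j$ are linearly independent for every
$g\ne1$, and hence $p^{(m)}$ lies in their span.
\end{proof}

\begin{lem}\label{lem:W-gen}
The $p^{(m)}$ generate $\W^\ell(\mf{sl}_k)$.
\end{lem}

\begin{proof}
Let $v\mapsto\bar v\in S(\h)$ be the substitution $\beta(-1)\mapsto\beta$ and
$\beta(-m)\mapsto0$ for $m\ge2$. This is the projection of $M_\wh(t,0)$ onto its
$C_2$-algebra, so $\overline{u_{-1}v}=\bar u\bar v$ and $\overline{u_{-m}v}=0$ for
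$m\ge2$. By \eqref{eq:Miura}, $\overline{U^j}$ is the elementary symmetric
polynomial $e_j$ in $\ve_1,\dots,\ve_k$. By \eqref{eq:Dirichlet},
\begin{equation}\label{eq:symbol}
\sum_{m\ge0}(kg)_m\overline{p^{(m)}}\,x^m=\prod_{i=1}^k(1-\ve_ix)^{-g}
=\Big(1+\sum_{j=2}^k e_j\,(-x)^j\Big)^{-g}.
\end{equation}

Let $2\le m\le k$. By Lemma \ref{lem:in-W}, $p^{(m)}=c_mU^m+v$, where $c_m\in\C$
and $v$ is a combination of ordered monomials in $U^2,\dots,U^{m-1}$. Then
$\bar v\in\C[e_2,\dots,e_{m-1}]$. Since $e_2,\dots,e_k$ are algebraically
independent, \eqref{eq:symbol} gives $c_m=(-1)^{m-1}g/(kg)_m\ne0$. By induction on
$m$, the subalgebra generated by the coefficients of $p(x)$ contains every $U^m$.
\end{proof}

\subsection{Correlation functions of $\W^\ell(\mf{sl}_k)$}

\begin{lem}\label{lem:W-eq}
The series $p(x)$ satisfies Hypothesis \ref{hyp} $(2)$ with
\begin{equation*}
g=1-t,\qquad \lambda=\frac tk,\qquad s=kg-1.
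\end{equation*}
\end{lem}

\begin{proof}
Each coefficient of $\x^{1-s}\CH(\x^s\Theta^\lambda G_n)\in R_n[[x]]$ is rational
in $g$ and has no poles in the range \eqref{eq:range}. So we may assume that $g$
is real and $g>3$. Let $I=I_1\times\dots\times I_n$ be a product of pairwise
disjoint open real intervals. We take $w\in I$ and small $x_a>0$. The series below
then converge, uniformly in the variables of integration, and it suffices to prove
the equation for their sums.

Let $\tau^a_i$ be the variables of integration for $p(x_a)$ in \eqref{eq:p}.
Define $u^0,\dots,u^k\in I$ by $u^i_a=w_a+\tau^a_ix_a$, so that $u^0=w$ and
$u^k=z$. Since $(\ve_i|\ve_j)=\delta_{ij}-1/k$, formula \eqref{eq:Wick} gives
\begin{equation*}
G_n=\Theta(z,w)^{-t/k}\int\prod_{i=1}^k\Theta(u^i,u^{i-1})^t\,
d\mu(\tau^1)\cdots d\mu(\tau^n).
\end{equation*}
We pass from the variables $\tau^a_i$ to the $u^i_a$. This produces a factor
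$\x^{1-kg}$, and shows that $\x^s\Theta^\lambda G_n$ is a constant multiple of
\begin{equation}\label{eq:conv}
\Phi(z,w)=\int_{I^{k-1}}\kappa(z,u^{k-1})\,\kappa(u^{k-1},u^{k-2})\cdots
\kappa(u^1,w)\,du^1\cdots du^{k-1}.
\end{equation}
Here $\kappa$ is the function on $I\times I$ given by
\begin{equation*}
\kappa(z,w)=\Theta(z,w)^{1-g}\prod_a\max(z_a-w_a,0)^{g-1}.
\end{equation*}
It equals $\Omega^{1-g}$ where all $z_a>w_a$, and is zero elsewhere.

Since $\Theta$ is smooth and positive on $I\times I$ and $g>3$, the function
$\kappa$ is twice continuously differentiable. It satisfies $H_z\kappa=H_w\kappa$
by Lemma \ref{lem:kernel}. The operator $H$ is formally self-adjoint, and the
supports of $\kappa(u^{i+1},\,\cdot\,)$ and $\kappa(\,\cdot\,,u^{i-1})$ meet in a
compact subset of $I$. So integration by parts moves $H$ through the $k$ factors of
\eqref{eq:conv} one at a time, without boundary terms. Hence $H_z\Phi=H_w\Phi$.
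\end{proof}

\section{Identification of the two algebras}

\begin{thm}\label{thm:main}
For every integer $k\ge2$, there is an isomorphism of vertex operator algebras
\begin{equation*}
\W_{k+1,k+2}(\mf{sl}_k)\longrightarrow K(\mf{sl}_2,k)
\end{equation*}
which sends the image of the series \eqref{eq:p} to the series $q(x)$ of
\eqref{eq:q}.
\end{thm}

\begin{proof}
Take $t=\ell+k=(k+2)/(k+1)$. Then $g=1-t=-1/(k+1)$ satisfies \eqref{eq:range}, and
\begin{equation*}
\frac tk=\frac{k+2}{k(k+1)}=g+\frac2k,\qquad
kg-1=-\frac{2k+1}{k+1}=-g-2\notin\Z.
\end{equation*}
By the lemmas of Sections 4 and 5, the pairs $(\W^\ell(\mf{sl}_k),p)$ and $(K,q)$
satisfy Hypothesis \ref{hyp} with the same parameters. Since $K$ is simple, Theorem
\ref{thm:unique} gives a weight preserving surjection
$\varphi:\W^\ell(\mf{sl}_k)\to K$ with $\varphi(p(x))=q(x)$. Thus $K$ is the simple
quotient of $\W^\ell(\mf{sl}_k)$.

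It remains to compare the conformal vectors $\omega$ of $\W^\ell(\mf{sl}_k)$ and
$\omega'$ of $K$. The weight $2$ subspace of $\W^\ell(\mf{sl}_k)$ is $\C\omega$, so
$\varphi(\omega)$ spans $K_{(2)}$ and $\omega'$ is a multiple of it. Both
$\varphi(\omega)_1$ and $\omega'_1$ act on $K_{(2)}$ as the scalar $2$. Hence
$\varphi(\omega)=\omega'$.
\end{proof}

The two corollaries drawn in \cite{ALY} follow in the same way as there. They use
two further results, which played no part above: $\W_{k+1,k+2}(\mf{sl}_k)$ is
rational \cite{Ara15}, and $K(\mf{sl}_2,k)$ is isomorphic to the commutant
displayed below \cite{Lam}.

\begin{cor}[\cite{ALY}]
For $k\ge2$, the algebra $K(\mf{sl}_2,k)$ is rational, and
\begin{equation*}
\W_{k+1,k+2}(\mf{sl}_k)\cong
\Com_{L_{\hsl_k}(1,0)\otimes L_{\hsl_k}(1,0)}\big(L_{\hsl_k}(2,0)\big).
\end{equation*}
\end{cor}

\end{document}
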